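\documentclass[reqno]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ok}{{\bf k}}
\newcommand{\OK}{{\bf K}}
\newcommand{\sk}{{\bf s}}
\newcommand{\hh}{{\bf h}}
\newcommand{\am}{{\bf a}^{-}}
\newcommand{\ap}{{\bf a}^{+}}
\newcommand{\Am}{{\bf A}^{-}}
\newcommand{\Ap}{{\bf A}^{+}}
\newcommand{\Fm}{\mathscr{F}}
\newcommand{\Hm}{\mathscr{H}}
\newcommand{\Vb}{{\bf V}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Quantized $G_2$ reflection equation]
{A short proof of the quantized $\boldsymbol{G_2}$ reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

Kuniba identified the solution of the quantized $G_2$ reflection equation
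with an intertwiner of the quantized coordinate ring $A_q(G_2)$ by matching
64 operator equations against 49. We deduce this theorem from the
factorization of a single $4\times4$ block, without expanding any of the
equations. We also prove his conjecture that the intertwiner fixes a product
of boundary vectors. Both families of matrix product solutions to the $G_2$
reflection equation therefore hold unconditionally.

\section{Introduction}

The $G_2$ reflection equation
\begin{equation}\label{re}
\begin{split}
&R_{12}(x)G_{132}(xy)R_{23}(x^2y^3)G_{213}(xy^2)R_{31}(xy^3)G_{321}(y)\\
&=G_{231}(y)R_{13}(xy^3)G_{123}(xy^2)R_{32}(x^2y^3)G_{312}(xy)R_{21}(x)
\end{split}
\end{equation}
is one of the factorization conditions that Cherednik attached to root
systems \cite{Ch}. Here $R(z)\in\End(\Vb^{\otimes2})$ obeys the Yang-Baxter
equation and $G(z)\in\End(\Vb^{\otimes3})$ describes a three particle event.
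Kuniba \cite{K} constructed solutions with $\Vb=(\C^2)^{\otimes n}$ by
extending the three dimensional methods of \cite{BS,KS,KP1}. They all descend
from the quantized $G_2$ reflection equation
\begin{equation}\label{qre0}
(L_{12}J_{132}L_{23}J_{213}L_{31}J_{321})\,\Fm
=\Fm\,(J_{231}L_{13}J_{123}L_{32}J_{312}L_{21}),
\end{equation}
in which $L$ and $J$ are explicit $q$-boson valued matrices and the unknown
$\Fm$ acts on six Fock spaces. His theorem \cite[Th.4.1]{K} says that
(\ref{qre0}) has exactly one normalized solution, namely the intertwiner $\Phi$
of $A_q(G_2)$ modules furnished by Soibelman's theory \cite{So,KOY}.
The proof in \cite{K} is a direct check. The 64 components of (\ref{qre0}) are
compared with the 49 relations defining $\Phi$, some of which have 16 terms
on a side, and the outcome is tabulated in \cite[App.A]{K}.

Our first aim is to remove this computation. Multiply $L$ and $J$ by
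transpositions, as one does to put an $R$ matrix in braid form. They then
become the two $7\times7$ matrices defining the fundamental representations
of $A_q(G_2)$, with the middle basis vector doubled. The doubling respects
products, and the theorem follows. Only one $4\times4$ block has to be
inspected, and the comparison uses no $q$-boson commutation relation.
The two-to-one pattern is visible in the table of \cite[App.A]{K};
the point here is that it holds for each factor separately.
As in \cite{K}, we quote Soibelman's theorem for the definition of $\Phi$,
which is needed to state the result and does not involve $L$ or $J$.

Our second aim is to complete the passage from (\ref{qre0}) to (\ref{re}).
One of the two families of solutions in \cite{K} depends on the conjecture
\cite[Sec.6.3]{K} that $\Phi$ fixes a certain product of boundary vectors.
The analogous facts for $A_2$ and $C_2$ were proved by Kuniba and Sergeev
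\cite[Prop.4.1]{KS} and by Kuniba and Pasquier \cite{KP2}. We keep their
strategy of characterizing the vector by linear equations. Instead of an
equation for each Fock space, we use one equation which passes through the
coproduct. We are not aware of an earlier proof of the conjecture, or of a
proof of the theorem other than the direct check.

Section \ref{sec:qre} sets up the equation (\ref{qre0}).
Section \ref{sec:int} recalls $\Phi$ and proves Kuniba's theorem; the whole
proof is Section \ref{ss:proof}. The later sections are not needed for it.
Section \ref{sec:bv} settles the conjecture, Section \ref{sec:red} derives the
solutions to (\ref{re}), and Section \ref{sec:sum} reviews the results.

The parameter $q$ is generic, in particular not a root of unity. We write
\[
(q)_m=\prod_{k=1}^m(1-q^k),\qquad r=q+q^{-1},\qquad \kappa=q^{1/2},
\]
and use $\oplus$ for block diagonal sums of matrices.

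\section{Quantized $G_2$ reflection equation}\label{sec:qre}

\subsection{$q$-bosons}
The Fock space $F_q=\bigoplus_{m\ge0}\C|m\rangle$ carries the pairing
$\langle m|m'\rangle=(q^2)_m\delta_{m,m'}$ and the operators
\begin{gather*}
\ap|m\rangle=|m+1\rangle,\qquad \am|m\rangle=(1-q^{2m})|m-1\rangle,\\
\hh|m\rangle=m|m\rangle,\qquad \ok=q^{\hh+1/2},\qquad \sk=1-r\ok^2.
\end{gather*}
Thus $\ok\,{\bf a}^\pm=q^{\pm1}{\bf a}^\pm\ok$.
The counterparts of ${\bf a}^\pm,\ok$ on $F_{q^3}$ are written
${\bf A}^\pm,\OK$. Put
\[
B_1=\begin{pmatrix}\am&\ok\\-\ok&\ap\end{pmatrix},\qquad
B_2=\begin{pmatrix}\Am&\OK\\-\OK&\Ap\end{pmatrix}.
\]

\subsection{The $L$ and $J$ matrices}\label{ss:LJ}
Let $V=\C v_0\oplus\C v_1$. We list the basis $v_a\otimes v_b\otimes v_c$ of
$V^{\otimes3}$ in the order
\[
abc=111,\ 110,\ 101,\ 100,\ 011,\ 010,\ 001,\ 000,
\]
and let $P_{ij}$ exchange the $i$th and $j$th factors. Upper indices and rows
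refer to outgoing states.

The nonzero elements of $L\in\End(V^{\otimes2}\otimes F_{q^3})$ are
\[
L^{00}_{00}=L^{11}_{11}=1,\quad L^{01}_{10}=\Am,\quad L^{01}_{01}=\OK,\quad
L^{10}_{10}=-\OK,\quad L^{10}_{01}=\Ap.
\]
Letting $L$ act on the last two factors of $V^{\otimes3}$, we may record
them as
\begin{equation}\label{X}
X:=P_{23}L_{23}=1\oplus B_2\oplus1\oplus1\oplus B_2\oplus1.
\end{equation}

The operator $J\in\End(V^{\otimes3}\otimes F_q)$ depends on arbitrary
parameters $u_1,\ldots,u_4$ subject to
\begin{equation}\label{u}
u_1u_2+u_3u_4=r.
\end{equation}
It is given by
\begin{gather}
Y:=P_{12}J=B_1\oplus\widetilde C\oplus B_1,\label{Y}\\
\widetilde C=\begin{pmatrix}
(\am)^2&u_2\ok\am&u_3\ok\am&\ok^2\\
-u_1\am\ok&r^{-1}u_1u_2\sk&r^{-1}u_1u_3\sk&u_1\ok\ap\\
-u_4\am\ok&r^{-1}u_2u_4\sk&r^{-1}u_3u_4\sk&u_4\ok\ap\\
\ok^2&-u_2\ap\ok&-u_3\ap\ok&(\ap)^2
\end{pmatrix}.\label{Ct}
\end{gather}
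This is the list of diagrams in \cite[Sec.3.3]{K} arranged as a matrix.
The diagram for $J^{\lambda\mu\nu}_{\alpha\beta\gamma}$ has $\mu\lambda\nu$
on top and $\alpha\beta\gamma$ at the bottom, and these are its row and
column in $Y$.

\subsection{The equation}
Label the three copies of $V$ by $1,2,3$ and the factors of
\[
\Hm=F_{q^3}\otimes F_q\otimes F_{q^3}\otimes F_q\otimes F_{q^3}\otimes F_q
\]
by $4,\ldots,9$. The base vectors of $\Hm$ are written
$|m_4,\ldots,m_9\rangle$, and $|{\bf0}\rangle=|0,\ldots,0\rangle$.
With all labels shown, (\ref{qre0}) is the following equation for
$\Fm\in\End(\Hm)$:
\begin{equation}\label{qre}
L_{124}J_{1325}L_{236}J_{2137}L_{318}J_{3219}\,\Fm
=\Fm\,J_{2319}L_{138}J_{1237}L_{326}J_{3125}L_{214}.
\end{equation}
The $k$th subscript names the space on which the $k$th slot of the operator
acts, as in the diagrams and the component form of the equation in
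\cite[Sec.3.4]{K}.

\section{$A_q(G_2)$ and its intertwiner}\label{sec:int}

\subsection{The intertwining relation}
The Hopf algebra $A_q(G_2)$ has generators $t_{ij}$ $(1\le i,j\le7)$ with
$\Delta(t_{ij})=\sum_l t_{il}\otimes t_{lj}$. Its fundamental representations
$\pi_1$ on $F_q$ and $\pi_2$ on $F_{q^3}$ are \cite[Sec.4.4]{KOY}
\begin{equation}\label{TS}
T:=(\pi_1(t_{ij}))=B_1\oplus C\oplus B_1,\qquad
S:=(\pi_2(t_{ij}))=1\oplus B_2\oplus1\oplus B_2\oplus1,
\end{equation}
where\footnote{The arXiv text of \cite{K} misprints $T_{54}$ as $-r\ok\ap$.
The block $C$ is the action of $B_1$ on the monomials $x^2,xy,y^2$ of the
quantum plane $xy=qyx$, and the coefficient of $xy$ in $(-\ok x+\ap y)^2$ is
$-\ok\ap-q^{-1}\ap\ok=-r\ap\ok$.}
\begin{equation}\label{C}
C=\begin{pmatrix}
(\am)^2&r\ok\am&\ok^2\\
-\am\ok&\sk&\ok\ap\\
\ok^2&-r\ap\ok&(\ap)^2
\end{pmatrix}.
\end{equation}
A single subscript on $S,T,X,Y$ will indicate the Fock space on which the
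entries act. Consider the $7\times7$ matrices over $\End(\Hm)$
\[
M=S_4T_5S_6T_7S_8T_9,\qquad M'=T_9S_8T_7S_6T_5S_4.
\]
By the form of the coproduct, $M_{ij}$ represents $t_{ij}$ in
$(\pi_2\otimes\pi_1)^{\otimes3}$, and $M'_{ij}$ represents it in
$(\pi_1\otimes\pi_2)^{\otimes3}$ with the six Fock spaces written in reverse
order. These modules belong to the two reduced words of the longest element
of the Weyl group. Soibelman's theorem \cite{So}, in the form given in
\cite[Sec.4.1, 4.4]{KOY}, states that they are irreducible and equivalent,
and that there is a unique $\Phi\in\End(\Hm)$ with
\begin{equation}\label{Phi}
M\Phi=\Phi M',\qquad \Phi|{\bf0}\rangle=|{\bf0}\rangle.
\end{equation}
This invertible operator is, by definition, the intertwiner.

\subsection{Solving the quantized equation}\label{ss:proof}
Define $Q_{ijk}\in\End(V^{\otimes3})$ by
$x_1\otimes x_2\otimes x_3\mapsto x_i\otimes x_j\otimes x_k$
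for $\{i,j,k\}=\{1,2,3\}$. Since $P_{23}Q_{ijk}=Q_{ikj}$ and
$P_{12}Q_{ijk}=Q_{jik}$, we have, for a Fock label $l$,
\[
L_{jkl}=Q_{ikj}^{-1}X_lQ_{ijk},\qquad J_{ijkl}=Q_{jik}^{-1}Y_lQ_{ijk}.
\]
Substitute these into (\ref{qre}). Read from right to left, the labels of $Q$
in the two products run through
\[
321,\,231,\,213,\,123,\,132,\,312,\,321\quad\text{and}\quad
321,\,312,\,132,\,123,\,213,\,231,\,321.
\]
The inner $Q$'s cancel in pairs and the outer ones are the same on both
sides. So (\ref{qre}) is equivalent to
\begin{equation}\label{braid}
X_4Y_5X_6Y_7X_8Y_9\,\Fm=\Fm\,Y_9X_8Y_7X_6Y_5X_4.
\end{equation}

With $I_n$ the identity matrix of size $n$, introduce the scalar matrices
\[
E=I_3\oplus\begin{pmatrix}u_1\\u_4\end{pmatrix}\oplus I_3,\qquad
\Eb=I_3\oplus\begin{pmatrix}u_2/r&u_3/r\end{pmatrix}\oplus I_3
\]
of sizes $8\times7$ and $7\times8$. They satisfy
\begin{equation}\label{key}
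\Eb E=I_7,\qquad Y=ET\Eb,\qquad XE=ES,\qquad \Eb X=S\Eb.
\end{equation}
The first identity is (\ref{u}). The second says that $\widetilde C$ arises
from $C$ by writing the middle row twice, with factors $u_1,u_4$, and the
middle column twice, with factors $u_2/r,u_3/r$. This is read off from
(\ref{Ct}) and (\ref{C}). The last two hold because
$X=(1\oplus B_2)\oplus I_2\oplus(B_2\oplus1)$ and
$S=(1\oplus B_2)\oplus I_1\oplus(B_2\oplus1)$.

By (\ref{key}), $X_kY_l=ES_kT_l\Eb$ and $Y_lX_k=ET_lS_k\Eb$.
Multiplying three such pairs and using $\Eb E=I_7$, we turn (\ref{braid}) into
\[
E\,(M\Fm-\Fm M')\,\Eb=0.
\]
As $E$ has a left inverse and $\Eb$ a right inverse, this holds if and only
if $M\Fm=\Fm M'$. Comparison with (\ref{Phi}) finishes the proof of
\cite[Th.4.1]{K}:

\begin{theorem}\label{th:main}
Let $u_1,\ldots,u_4$ satisfy (\ref{u}). An operator $\Fm\in\End(\Hm)$ solves
the quantized $G_2$ reflection equation (\ref{qre}) if and only if
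$M\Fm=\Fm M'$. In particular, $\Fm=\Phi$ is the one and only solution with
$\Fm|{\bf0}\rangle=|{\bf0}\rangle$.
\end{theorem}

\begin{remark}
The projector $\Pi=I_8-E\Eb$ obeys $X\Pi=\Pi X=\Pi$ and $Y\Pi=\Pi Y=0$.
Replacing $Y$ by $Y+c\Pi$ with $c\in\C$ adds $c^3\Pi$ to both products in
(\ref{braid}), so the theorem remains true. For $c=1$ and
$(u_1,\ldots,u_4)=(1,q,1,q^{-1})$, the new $Y$ is the Kronecker product
$(1\oplus B_1\oplus1)\otimes B_1$, with entries multiplied in $\End(F_q)$.
This accounts for the near factorization of $J$ observed in
\cite[Sec.3.3]{K}. It mirrors the classical branching $8=7+1$ of the spin
representation of $B_3$ under $G_2$.
\end{remark}

\section{Invariance of the boundary vector}\label{sec:bv}

The boundary vectors of \cite{KS,K} are the formal sums
\[
|\xi\rangle=\sum_{m\ge0}\frac{|m\rangle}{(q)_m},\qquad
|\chi\rangle=\sum_{m\ge0}\frac{|m\rangle}{(q^3)_m},\qquad
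|\Xi\rangle=\bigl(|\chi\rangle\otimes|\xi\rangle\bigr)^{\otimes3}
\]
for $F_q$, $F_{q^3}$ and $\Hm$. The bras $\langle\xi|,\langle\chi|,\langle\Xi|$
have the same coefficients. We shall find an equation obeyed by both
$|\Xi\rangle$ and $\Phi|\Xi\rangle$, and show that it forces them to agree.

\subsection{Weight conservation and transposition}\label{ss:wt}
The two properties of $\Phi$ in this subsection are known
\cite[Sec.4.4]{KOY}. We include their derivation.

Let $\alpha_1$ be the short and $\alpha_2$ the long simple root, so that
$s_1\alpha_2=3\alpha_1+\alpha_2$, $s_2\alpha_1=\alpha_1+\alpha_2$ and
$(s_1s_2)^3=-1$. Give $|m_4,\ldots,m_9\rangle$ the weight $\sum m_l\beta_l$,
where
\[
(\beta_4,\ldots,\beta_9)=(\alpha_2,\ \alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2,\
2\alpha_1+\alpha_2,\ 3\alpha_1+\alpha_2,\ \alpha_1).
\]
From the left this list is $\alpha_2,s_2\alpha_1,s_2s_1\alpha_2,\ldots$, and
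from the right it is $\alpha_1,s_1\alpha_2,s_1s_2\alpha_1,\ldots$.
The weight spaces are finite dimensional. Put also
\[
\epsilon_1=2\alpha_1+\alpha_2,\quad \epsilon_2=\alpha_1+\alpha_2,\quad
\epsilon_3=\alpha_1,\quad \epsilon_4=0,\quad \epsilon_{8-i}=-\epsilon_i.
\]
Along each block of $(\pi_a(t_{ij}))$ in (\ref{TS}), the $\epsilon_i$ decrease
in steps of $\alpha_a$, and $s_a$ reverses their order. An entry lying $n$
steps below the antidiagonal of its block changes the occupation number by
$n$, where $n$ may be negative. Hence
$n\alpha_a=s_a\epsilon_j-\epsilon_i$ for each nonzero $\pi_a(t_{ij})$.
In a product along a word $a_1\cdots a_6$, apply $s_{a_1}\cdots s_{a_{k-1}}$
to this relation for the $k$th factor and sum over $k$. The sum telescopes,
and we find that
\begin{equation}\label{shift}
M_{ij}\text{ and }M'_{ij}\text{ change the weight by }-\epsilon_i-\epsilon_j.
\end{equation}
The operator
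\begin{equation}\label{D}
D=x^{\hh_4}(xy)^{\hh_5}(x^2y^3)^{\hh_6}(xy^2)^{\hh_7}(xy^3)^{\hh_8}y^{\hh_9}
\end{equation}
acts on the weight $d\alpha_1+d'\alpha_2$ as $x^{d'}y^d$.
By (\ref{shift}), $D\Phi D^{-1}$ satisfies (\ref{Phi}) for all $x,y\neq0$,
and so equals $\Phi$. Thus $\Phi$ preserves weights. In particular $\Phi$,
$M_{ij}$ and $M'_{ij}$ all act on formal sums such as $|\Xi\rangle$.

Let $\dagger$ be the transpose with respect to the pairing, so that
$({\bf a}^\pm)^\dagger={\bf a}^\mp$ and $\ok^\dagger=\ok$.
Set $g_4=r/q$ and $g_i=1$ for $i\neq4$. From (\ref{TS}) and (\ref{C}) we have
$(U_{ij})^\dagger=g_i^{-1}g_jU_{8-j,8-i}$ for $U=S,T$. Therefore
\[
(M_{ij})^\dagger=g_i^{-1}g_jM'_{8-j,8-i},\qquad
(M'_{ij})^\dagger=g_i^{-1}g_jM_{8-j,8-i}.
\]
It follows that $\Phi^\dagger$ satisfies (\ref{Phi}) as well, whence
\begin{equation}\label{sym}
\Phi^\dagger=\Phi.
\end{equation}

\subsection{Vectors of degree zero}
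Call the coefficient $d=m_5+3m_6+2m_7+3m_8+m_9$ of $\alpha_1$ in the weight
the {\em degree}. The base vectors of degree zero are
$e_m=|m,0,0,0,0,0\rangle$, and $e_m$ spans the space of weight $m\alpha_2$.
By (\ref{shift}), $M_{36}e_m$ and $M'_{36}e_m$ are multiples of $e_{m+1}$.
To produce $e_{m+1}$, the factor $S_4$ must contribute $S_{33}=\Ap$ in
$M_{36}$ and $S_{66}=\Ap$ in $M'_{36}$, while the other five factors take
$|0\rangle$ to $|0\rangle$. Let $S^\circ=\langle0|S|0\rangle$ and
$T^\circ=\langle0|T|0\rangle$. Each of their blocks is antidiagonal, so in
both cases the multiple is
\[
(T^\circ S^\circ T^\circ S^\circ T^\circ)_{36}
=T^\circ_{35}S^\circ_{56}T^\circ_{67}S^\circ_{77}T^\circ_{76}=-q^{7/2}\neq0.
\]
Induction on $m$ by means of $M_{36}\Phi=\Phi M'_{36}$ now gives
\begin{equation}\label{zero}
\Phi e_m=e_m\qquad(m\ge0).
\end{equation}

\subsection{An eigenvalue equation}
Comparing coefficients gives the relations, noted in \cite[Sec.4]{KS},
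\[
\am|\xi\rangle=(1+\kappa\ok)|\xi\rangle,\qquad
\ap|\xi\rangle=(1-\kappa^{-1}\ok)|\xi\rangle.
\]
Let a matrix act on a ket entry by entry. The relations then read
$(1,\kappa)B_1|\xi\rangle=(1,\kappa)|\xi\rangle$, and replacing $q$ by $q^3$
gives $(1,\kappa^3)B_2|\chi\rangle=(1,\kappa^3)|\chi\rangle$. They also imply
\[
C|\xi\rangle=\begin{pmatrix}
(1+\kappa\ok)(1+\kappa^3\ok)&r\ok(1+\kappa\ok)&\ok^2\\
-\kappa^2\ok(1+\kappa\ok)&1-r\ok^2&\ok(1-\ok/\kappa)\\
\ok^2&-r\kappa^{-2}\ok(1-\ok/\kappa)&(1-\ok/\kappa)(1-\ok/\kappa^3)
\end{pmatrix}|\xi\rangle,
\]
and the matrix on the right fixes the row vector
$(1,\kappa+\kappa^{-1},\kappa^2)$. On every block of $T$ or $S$ of size at
least two, the row vector
\[
w=(1,\ \kappa,\ \kappa^4,\ \kappa^3+\kappa^5,\ \kappa^6,\ \kappa^9,\ \kappa^{10})
\]
is proportional to the one just found for that block. Hence
$wT|\xi\rangle=w|\xi\rangle$ and $wS|\chi\rangle=w|\chi\rangle$.
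Using these once in each Fock space, we get
$wM|\Xi\rangle=w|\Xi\rangle=wM'|\Xi\rangle$. By (\ref{Phi}), also
$wM\Phi|\Xi\rangle=w\Phi|\Xi\rangle$. The seventh components show that the
difference $|\eta\rangle=\Phi|\Xi\rangle-|\Xi\rangle$ obeys
\begin{equation}\label{eig}
\sum_{i=1}^7w_iM_{i7}|\eta\rangle=q^5|\eta\rangle.
\end{equation}

For $i\ge2$ the operator $M_{i7}$ strictly raises the degree, by
(\ref{shift}). The block structure in (\ref{TS}) allows only the index
sequence $1,1,2,3,5,6,7$ in $M_{17}$. Thus
\[
M_{17}=1\otimes\ok\otimes\OK\otimes\ok^2\otimes\OK\otimes\ok,
\]
which acts on degree $d$ as $q^{d+5}$. If $|\eta\rangle$ were nonzero, its
component of least degree $d$ would give $q^{d+5}=q^5$ in (\ref{eig}), that
is, $d=0$. But the component of degree zero vanishes by (\ref{zero}).
Hence $|\eta\rangle=0$. Together with (\ref{sym}), this proves the conjecture
of \cite[Sec.6.3]{K}:

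\begin{theorem}\label{th:bv}
The intertwiner satisfies $\Phi|\Xi\rangle=|\Xi\rangle$ and
$\langle\Xi|\Phi=\langle\Xi|$.
\end{theorem}

\section{Reduction to the $G_2$ reflection equation}\label{sec:red}

The procedure below is that of \cite[Sec.6]{K}, with Theorem \ref{th:bv} in
place of the conjecture.

\subsection{Concatenation}
Fix $n\ge1$ and let $\Vb=V^{\otimes n}$. Label the factors in the $k$th copy
of $\Vb$ by $k_1,\ldots,k_n$. With a single Fock space $l$, form
\[
{\bf L}=L_{1_12_1l}\cdots L_{1_n2_nl},\qquad
{\bf J}=J_{1_12_13_1l}\cdots J_{1_n2_n3_nl}.
\]
Let $N$ and $N'$ be the sixfold products on the left and the right of
(\ref{qre}), with ${\bf L},{\bf J}$ in place of $L,J$. Operators without a
common label commute. So $N$ is the ordered product over $i=1,\ldots,n$ of
the original sixfold product acting on $1_i,2_i,3_i$, and likewise for $N'$.
Applying Theorem \ref{th:main} $n$ times gives $N\Phi=\Phi N'$.
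As $\Phi$ commutes with the operator $D$ in (\ref{D}), we obtain
\begin{equation}\label{cat}
DN\,\Phi=\Phi\,DN'.
\end{equation}

\subsection{Trace and boundary vector reductions}
Define formal power series in $z$ by
\begin{alignat*}{2}
R^{\rm tr}(z)&=\mathrm{Tr}_{F_{q^3}}(z^{\hh}{\bf L}),&\qquad
G^{\rm tr}(z)&=\mathrm{Tr}_{F_q}(z^{\hh}{\bf J}),\\
R^{\rm bv}(z)&=\langle\chi|z^{\hh}{\bf L}|\chi\rangle,&
G^{\rm bv}(z)&=\langle\xi|z^{\hh}{\bf J}|\xi\rangle.
\end{alignat*}
We omit scalar normalizations, which cancel in (\ref{re}). That $R^{\rm tr}$
and $R^{\rm bv}$ solve the Yang-Baxter equation is due to \cite{BS} and
\cite{KS}, respectively.

Since $\Phi$ is invertible on each weight space, (\ref{cat}) implies
$\mathrm{Tr}_{\Hm}(DN)=\mathrm{Tr}_{\Hm}(DN')$. By Theorem \ref{th:bv} it also
implies $\langle\Xi|DN|\Xi\rangle=\langle\Xi|DN'|\Xi\rangle$. In both
identities the coefficient of a monomial in $x,y$ is a finite sum. Each side
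factorizes over the six Fock spaces, with the spectral parameters prescribed
by (\ref{D}), and the result is (\ref{re}). We have shown:

\begin{theorem}\label{th:red}
For every $n\ge1$ and all parameters satisfying (\ref{u}), the pairs
$(R^{\rm tr},G^{\rm tr})$ and $(R^{\rm bv},G^{\rm bv})$ solve the $G_2$
reflection equation (\ref{re}).
\end{theorem}

\section{Summary}\label{sec:sum}

The identities (\ref{key}) show that, up to a permutation of the basis, the
quantized $G_2$ reflection equation is the intertwining relation of
$A_q(G_2)$ multiplied by $E$ on the left and $\Eb$ on the right.
The constraint (\ref{u}) on the parameters is precisely $\Eb E=I_7$.
This gives Theorem \ref{th:main}. The same $7\times7$ matrices, applied to
the boundary vectors, fix a common row vector, and this leads to
Theorem \ref{th:bv}. Consequently $(R^{\rm bv},G^{\rm bv})$, like
$(R^{\rm tr},G^{\rm tr})$, solves (\ref{re}) with no conjectural input.

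\begin{thebibliography}{9}

\bibitem{BS}
V.~V.~Bazhanov and S.~M.~Sergeev,
Zamolodchikov's tetrahedron equation and hidden structure of quantum groups,
J. Phys. A {\bf 39} (2006) 3295--3310.

\bibitem{Ch}
I.~V.~Cherednik,
Factorizing particles on a half-line and root systems,
Theor. Math. Phys. {\bf 61} (1984) 977--983.

\bibitem{K}
A.~Kuniba,
Matrix product solutions to the $G_2$ reflection equation,
arXiv:1804.04305 (2018).

\bibitem{KOY}
A.~Kuniba, M.~Okado and Y.~Yamada,
A common structure in PBW bases of the nilpotent subalgebra of
$U_q(\mathfrak g)$ and quantized algebra of functions,
SIGMA {\bf 9} (2013) 049, arXiv:1302.6298.

\bibitem{KP1}
A.~Kuniba and V.~Pasquier,
Matrix product solutions to the reflection equation from three dimensional
integrability, arXiv:1802.09164 (2018).

\bibitem{KP2}
A.~Kuniba and V.~Pasquier,
Quantum spin chains from Onsager algebras and reflection $K$-matrices,
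arXiv:1907.07881 (2019).

\bibitem{KS}
A.~Kuniba and S.~Sergeev,
Tetrahedron equation and quantum $R$ matrices for spin representations of
$B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$,
Commun. Math. Phys. {\bf 324} (2013) 695--713, arXiv:1203.6436.

\bibitem{So}
Ya.~S.~Soibelman,
The algebra of functions on a compact quantum group, and its representations,
Leningrad Math. J. {\bf 2} (1991) 161--178.

\end{thebibliography}

\end{document}
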